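# Mirror Maps, Lehner Congruences and Atkin's Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coefficients $c(n)$ of the mirror map for degree $N$ Calabi–Yau hypersurfaces are known to be integers. In Part A we prove that if $N$ is a power of a prime $p$, then even $c(n)/n^{N-1}$ is a $p$-adic integer. The exponent is best possible, and there is a $p$-adic constant $\lambda$ with $c(pn)\equiv\lambda c(n)$ modulo $(pn)^N$. We prove divisibility theorems of this kind for all maximally unipotent hypergeometric equations of factorial type. In Part B we show that, in order at least three and at every prime $p$, the numbers $c(n),c(pn),c(p^2n),\dots$ satisfy a linear relation with constant coefficients modulo any prescribed power of $n$. These results carry the classical $p$-adic congruences for the $j$-function over to Calabi–Yau manifolds of any dimension.

## 1. Introduction

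A mirror map is a $q$-series built from two periods of a family of Calabi–Yau manifolds [1]. For elliptic curves and K3 surfaces the basic examples are modular functions, such as $1/j$. From dimension three on no modular description is available, and one may ask how much of the arithmetic of $j$ survives. Lian and Yau [2] gave the first answer: the mirror map of the degree $p$ hypersurfaces in $\mathbf P^{p-1}$, for $p$ prime, has integer coefficients. Their theorem was extended in [3,4,5], and integrality has since been decided for all irreducible hypergeometric equations with rational parameters [6,7].

The coefficients of $j$ have a much finer structure. Lehner [8] showed that for $a\ge1$ the coefficient of $q^{p^an}$ is divisible by $2^{3a+8}$, $3^{2a+3}$, $5^{a+1}$, $7^a$ when $p=2,3,5,7$ respectively. Atkin and O'Brien [9] found congruences between the coefficients of $q^{13n}$ and $q^n$. The theory behind these facts is the complete continuity of Atkin's operator $U_p$ [10,11,12].

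In Part A we prove congruences of both types for mirror maps. For the families in the theorem of Lian and Yau, they replace integrality at $p$ by a sharp divisibility statement. In Part B we treat an arbitrary prime, by realizing $U_p$ as a completely continuous operator. The proofs use no modular forms, and they recover integrality along the way.

There are three ingredients:

1. a recursion for the periods under $z\mapsto\pm z^p$, obtained by removing one $p$-adic digit from the summation index;
2. an explicit formula for $U_p$ in the coordinate $z$;
3. rings of power series, defined by digit sums in Part A and by degrees in Part B, on which this formula can be estimated.

*Notation:* We write $\operatorname{ord}$ for the $p$-adic valuation and $S(m)$ for the sum of the base $p$ digits of $m$. Congruences are taken in $\mathbf Z_p$, so only the $p$-part of a modulus matters. We put $\Theta=z\,d/dz$ and $(x)_m=x(x+1)\cdots(x+m-1)$. The coefficient of $z^m$ in $\phi$ is $[z^m]\phi$.

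## 2. Part A. Divisibility of Mirror Maps: the first example

The mirror map of the quintic threefold begins (see [13])
$$z(q)=\sum_{n\ge1}c(n)q^n=q-770q^2+171525q^3-81623000q^4-35423171250q^5-\cdots .$$
Note that $c(5)=-5^4\cdot56677074\equiv5^4 \pmod{5^5}$. We shall prove that for all $a\ge0$ and $n\ge1$,
$$c(5^an)\equiv5^{4a}c(n)\pmod{5^{4a+1}}.\tag{2.1}$$
Thus $z(q)$ can be integrated four times against $dq/q$ before a 5 appears in a denominator, but not five times. Moreover, there is a single $\lambda\in\mathbf Z_5$ such that
$$c(5n)\equiv\lambda\,c(n)\pmod{(5n)^5}\qquad\text{for all }n\ge1.\tag{2.2}$$
The primes 2 and 3 also occur to unbounded powers: $c(2^an)$ is divisible by $2^{2a-O(1)}$ and $c(3^an)$ by $3^{a-O(1)}$.

## 3. Generalizations

Let $\alpha_1,\dots,\alpha_\rho$, with $\rho\ge2$, be a list formed by joining blocks
$$\{j/d:\ 0<j<d,\ (j,d)=1\},\qquad d\ge2,$$
with repetitions allowed. Let $d_i$ be the denominator of $\alpha_i$. For a prime $p$ put
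$$\rho_p=\#\{i:\ p\mid d_i\}.$$
This is a multiple of $p-1$. Consider the operator
$$\Theta^\rho-Cz\prod_{i}(\Theta+\alpha_i),\qquad C=\prod_id_i\cdot\prod_pp^{\rho_p/(p-1)}.$$
With $D_x(m)=\sum_{t=0}^{m-1}1/(x+t)$, let
$$A(m)=C^m\frac{\prod_i(\alpha_i)_m}{m!^\rho},\qquad D(m)=\sum_iD_{\alpha_i}(m)-\rho D_1(m),$$
$$F=\sum_{m\ge0}A(m)z^m,\qquad G=\sum_{m\ge0}A(m)D(m)z^m,\qquad f=G/F .$$
Then $F$ and $F\log z+G$ are solutions. The mirror map $z(q)=\sum c(n)q^n$ is the inverse of $q=ze^f$.

The degree $N$ hypersurfaces in $\mathbf P^{N-1}$ correspond to $\alpha_i=i/N$, $\rho=N-1$ and $A(m)=(Nm)!/m!^N$. The class also contains all fourteen hypergeometric Calabi–Yau operators of order four.

**Theorem 3.1.** *Let $p$ be a prime with $\rho_p>0$. Then for all $a\ge0$ and $n\ge1$:*

*(i) $p^{a\rho_p}$ divides $c(p^an)$.*

*(ii) $c(p^an)\equiv c(p)^ac(n)\pmod{p^{a\rho_p+1}}$.*

*(iii) If $\operatorname{ord}c(p)=\rho_p$, there is a $\lambda\in\mathbf Z_p$, independent of $n$, with*
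$$c(pn)\equiv\lambda\,c(n)\pmod{(pn)^{\rho_p+1}}.$$

*(iv) If $\rho_p=\rho$, then $c(p)\equiv-\rho\,p^\rho\pmod{p^{\rho+1}}$.*

For hypersurfaces of degree $N=p^k$ we have $\rho_p=\rho=N-1\equiv-1\pmod p$. This gives the following statement, which contains (2.1) and (2.2).

**Corollary 3.2.** *Let $N\ge3$ be a power of $p$. For the degree $N$ hypersurfaces, $c(n)\in n^{N-1}\mathbf Z_p$ and $\operatorname{ord}c(p^a)=a(N-1)$. Moreover, for some $\lambda\in\mathbf Z_p$,*
$$c(p^an)\equiv p^{a(N-1)}c(n)\pmod{p^{a(N-1)+1}},\qquad c(pn)\equiv\lambda c(n)\pmod{(pn)^N}.$$

There is also divisibility at small primes that divide no $d_i$.

**Theorem 3.3.** *Let $p$ be any prime, and let $\sigma>0$ be such that*
$$\operatorname{ord}\frac{A(pm+r)}{A(pm)}\ge\frac{\sigma r}{p-1}\qquad(m\ge0,\ 0\le r<p).$$
*Then for all $n\geq 1$,*
$$\operatorname{ord}c(n)\ge(\sigma-1)\operatorname{ord}n-\sigma(\lceil\sigma\rceil^2+1).$$
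*For the degree $N$ hypersurfaces and any $p\le N$, one may take $\sigma=N-S(N)$. In general, if $\rho\ge3$, $\rho_p=0$ and $p\mid A(1)$, one may take $\sigma=p/(p-1)$.*

So for $\rho\ge3$, the valuation of $c(n)$ grows at least linearly with that of $n$ at every prime dividing $A(1)$. We do not claim that the exponents in Theorem 3.3 are optimal.

### 3.1. remarks

Two refinements of integrality appear in the literature. The first concerns roots: $(z(q)/q)^{1/k}$ is integral for suitable $k$ [14,4,7]. This implies $k\mid(n-1)c(n)$, a divisibility by a fixed number. For the quintic $k$ must divide $770$, so one obtains a single factor 5 where (2.1) gives $5^{4a}$. The second concerns the Frobenius lift $z(q)\mapsto z(q^p)$, and supercongruences for truncated periods under this lift [15,16].

We know of no earlier congruence of Lehner or Atkin–O'Brien type for a mirror map of order $\rho\ge4$. For $\rho\le3$ the mirror maps are modular, and such congruences belong to the classical theory.

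Step 1 below is a form of Dwork's method [17]. For odd $p$ and complete intersections in projective space, Lemma 4.1 is essentially [16, Lemma 4.1 and Proposition 4.3]. We give a full proof because we also need $p=2$, the other factorial ratios, and a growth estimate. Digit conditions on the coefficients of $\sum(6m)!z^m/((3m)!m!^3)$ are used in [18] to study partition congruences.

## 4. Step 1: Removing a digit

Fix a prime $p$ and put $\kappa=\rho_p/(p-1)$. Steps 1 and 2 allow $\kappa=0$.

Möbius inversion of $(dm)!=d^{dm}\prod_{j=1}^d(j/d)_m$ gives integers $\gamma_d$, almost all zero, with
$$A(m)=\prod_d(dm)!^{\gamma_d},\qquad D(m)=\sum_d\gamma_d\,d\,D_1(dm),\qquad\sum_d\gamma_d\,d=0.\tag{4.1}$$
For $0\le r<p$ put
$$g_r(X)=C^r\,\frac{\prod_i(\alpha_i+X)_r}{(1+X)_r^{\,\rho}}.$$
Then $A(n+r)=g_r(n)A(n)$ and $D(n+r)-D(n)=g_r'(n)/g_r(n)$. Since $C/\prod d_i$ has valuation $\kappa$, we have $g_r\in p^{\kappa r}\mathbf Z_p[[X]]$.

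Let $\mathcal C$ be the ring of series $\sum\beta_ix^i\in\mathbf Z_p[[x]]$ with $\operatorname{ord}\beta_i\ge(i+4)/5$ for all $i\ge1$. It contains $\mathbf Z_p[[px]]$, and its elements converge on $\mathbf Z_p$.

**Lemma 4.1.** *There are a sign $\epsilon$, equal to 1 for odd $p$, and a series $\chi_0\in\mathcal C\cap(1+p^2x^3\mathbf Z_p[[x]])$ with the following property. If $\chi_r(x)=\chi_0(x)g_r(px)\in p^{\kappa r}\mathcal C$, then for $m\ge0$ and $0\le r<p$,*
$$A(pm+r)=\epsilon^m\chi_r(m)A(m),\qquad pD(pm+r)-D(m)=\frac{\chi_r'(m)}{\chi_r(m)}.$$

Proof: By the properties of $g_r$ it is enough to treat $r=0$. Let $\Pi(m)$ be the product of the positive integers up to $pm$ that are prime to $p$. By (4.1),
$$A(pm)/A(m)=\prod_d\Pi(dm)^{\gamma_d}.$$
With the $p$-adic logarithm and $s_k=\sum_{u=1}^{p-1}u^{-k}$, write
$$E(x)=\sum_{u=1}^{p-1}\log(u+px)=\sum_{k\ge0}E_kx^k,\qquad E_k=(-1)^{k-1}\frac{p^ks_k}{k}\quad(k\ge1).$$
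Using the Bernoulli polynomials, define
$$L(x)=\sum_{k\geq0}E_k\frac{B_{k+1}(x)-B_{k+1}}{k+1}=\sum_{j\ge1}L_jx^j .$$
Since every $pB_i$ is $p$-integral, this converges on $\mathbf Z_p$. We have $L(x+1)-L(x)=E(x)$, so
$$L(m)=\log\Pi(m),\qquad L'(m)=L'(0)+pD_1(pm)-D_1(m).\tag{4.2}$$
For $j\ge2$,
$$L_j=\frac1{j(j-1)}\sum_{k\ge j-1}(-1)^{k-1}p^ks_k\binom{k-1}{j-2}B_{k+1-j},$$
and hence $\operatorname{ord}L_j\ge j-1-\operatorname{ord}(j(j-1))$. Also $E(-1-x)=E(x)$. It follows that $L(x)+L(-x)$ has period 1 and vanishes at 0. Therefore $L$ is odd.

Let $\Lambda(x)=\sum_d\gamma_dL(dx)=\sum\Lambda_jx^j$. By (4.1) only odd $j\ge3$ occur. We claim that $\operatorname{ord}\Lambda_j\ge1+j/5$.

- For $j=3$, we have $\sum\gamma_dd^3\equiv\sum\gamma_dd=0\pmod 6$, so $\operatorname{ord}\Lambda_3\ge2$.
- For $j=5$, we have $4-\operatorname{ord}20\ge2$.
- For $j\ge7$, we have $j-1-\log_2j\ge1+j/5$.

Put $\chi_0=\exp\Lambda$. Since $\operatorname{ord}k!\le k-1$ for $k\geq 1$, the coefficient of $x^i$ in $\chi_0$ has valuation at least $1+i/5$ for $i\ge1$. So $\chi_0$ lies in the stated set. By (4.1) and (4.2), $\Lambda'(m)=pD(pm)-D(m)$.

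The units $A(pm)/A(m)$ and $\chi_0(m)$ have the same logarithm, so their quotient is a root of unity. For odd $p$, Wilson's theorem gives $\Pi(m)\equiv(-1)^m\pmod p$, and the quotient is 1. For $p=2$ we have $\Pi(m)\equiv(-1)^{m(m-1)/2}\pmod4$, and the quotient is $\epsilon^m$ with $\epsilon=(-1)^{\frac12\sum\gamma_dd^2}$. •

Write $\phi^*(z)=\phi(\epsilon z^p)$. Define polynomials $t_{ij}(z)$ of degree less than $p$ by
$$\sum_{r=0}^{p-1}z^r\chi_r(x)(r+px)^j=\sum_{i\ge0}t_{ij}(z)x^i .$$
By the lemma,
$$t_{0j}\in\mathbf Z_p[p^\kappa z],\qquad t_{ij}\in p^{\lceil(i+4)/5\rceil}\mathbf Z_p[p^\kappa z]\quad(i\ge1).\tag{4.3}$$
In particular $t_{1j}$ carries a factor $p$, and $t_{ij}$ carries a factor $p^2$ for $i\ge2$.

For $j\ge0$ put
$$F_j=\sum_mA(m)m^jz^m,\qquad G_j=\sum_mA(m)\big(m^jD(m)+jm^{j-1}\big)z^m,$$
so that $F_0=F$ and $G_0=G$. Define
$$\mu_j=\frac{F_j}F,\qquad\nu_j=\frac{G_j}F-\mu_jf,\qquad\omega=\nu_1=1+\Theta f,\qquad y_j=\frac{\nu_j}\omega .$$
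Note that $\nu_0=0$ and $dq/q=\omega\,dz/z$. Finally let
$$M_j=\sum_{i\ge0}t_{ij}\mu_i^*,\qquad R_j=\sum_{i\ge1}\frac{t_{ij}}p\,y_i^*,\qquad W_j=R_jM_0-R_0M_j.\tag{4.4}$$
These sums converge coefficient by coefficient.

**Proposition 4.2.** *We have*
$$\mu_j=\frac{M_j}{M_0},\qquad\nu_j=\omega^*\frac{W_j}{M_0^2},\qquad pf-f^*=p\,\omega^*\frac{R_0}{M_0}.\tag{4.5}$$
*The series $\mu_j$, $\nu_j$, $y_j$ and $q/z$ all lie in $\mathbf Z_p[[z]]$.*

Proof: Let $n=pm+r$ and $\chi(x)=\chi_r(x)(r+px)^j$. Lemma 4.1 gives
$$A(n)n^j=\epsilon^mA(m)\chi(m),$$
$$pA(n)\big(n^jD(n)+jn^{j-1}\big)=\epsilon^mA(m)\big(\chi(m)D(m)+\chi'(m)\big).$$
Multiplying by $z^n$ and summing, we get
$$F_j=\sum_it_{ij}F_i^*=F^*M_j,\qquad pG_j=\sum_it_{ij}G_i^*=F^*\big(f^*M_j+p\,\omega^*R_j\big).$$
Dividing by $F=F^*M_0$ gives (4.5).

By Lemma 4.1 and induction, $A(m)\in\mathbf Z_p$. So the $\mu_j$ and $M_j$ are integral, and $M_0(0)=1$. The constant term of $\nu_j$ is 0 or 1. Suppose that all $\nu_i$ are integral in degrees less than $k$. Then $\omega^*R_j=\sum_{i\geq1}(t_{ij}/p)\nu_i^*$ is integral in degrees less than $pk$, and by (4.5) so is $\nu_j$. Hence all $\nu_j$ and $y_j$ are integral.

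It follows that $pf-f^*\in pz\mathbf Z_p[[z]]$. By Dwork's lemma (see [2, §6]) this implies $e^f\in\mathbf Z_p[[z]]$. The sign $\epsilon$ is harmless here, because the usual induction on coefficients uses only that $\phi^p\equiv\phi^*\pmod p$ for integral $\phi$. •

In particular $\mathbf Z_p[[z]]=\mathbf Z_p[[q]]$ for every $p$, which is the known integrality of the $c(n)$. We shall use (4.5) in the form
$$y_j=\frac{W_j}{W_1},\qquad w:=\frac{\omega}{\omega^*}=\frac{W_1}{M_0^2},\qquad\eta:=\frac{pf-f^*}{p\,\omega^*}=\frac{R_0}{M_0}.\tag{4.6}$$
Here $W_1(0)=1$ and $\eta(0)=0$.

We also need derivatives. From $\Theta F_j=F_{j+1}$ and $\Theta G_j=G_{j+1}-F_j$ we get $\Theta\nu_j=\nu_{j+1}-\mu_1\nu_j-\mu_j\omega$. Hence
$$\Theta\mu_j=\mu_{j+1}-\mu_1\mu_j,\qquad\Theta y_j=y_{j+1}-\mu_j+(\mu_1-y_2)y_j,\qquad\xi:=\frac{\Theta\omega}\omega=y_2-2\mu_1.\tag{4.7}$$

## 5. Step 2: A formula for Atkin's operator

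A Laurent series in $z$ is also a Laurent series in $q$. Define
$$U\Big(\sum\beta_nq^n\Big)=\sum\epsilon^n\beta_{pn}q^n,\qquad\psi\Big(\sum\beta_mz^m\Big)=\sum\epsilon^m\beta_{pm}z^m .$$
Thus $U$ is Atkin's operator, with a possible twist by a sign when $p=2$. For $a\ge1$,
$$U^az=\sum_n\epsilon^nc(p^an)q^n.\tag{5.1}$$
The operator $\psi$ preserves constant terms and satisfies $\psi(\phi_1\phi_2^*)=\psi(\phi_1)\phi_2$.

**Proposition 5.1.** *For every Laurent series $\phi$,*
$$U\phi=\psi(\phi w)+\sum_{k\ge1}\frac{(-p)^k}{k!}\,(\Theta+\xi)(\Theta+2\xi)\cdots(\Theta+k\xi)\,\psi(\phi w\eta^k).\tag{5.2}$$

The sum converges $z$-adically because $\eta(0)=0$.

Proof: By invariance of residues, $[q^n]\phi=[z^0](\phi\,\omega\,q^{-n})$. By (4.6),
$$q^p=\epsilon\,q^*\exp(p\,\omega^*\eta),\qquad\omega=w\,\omega^*.$$
Therefore
$$\begin{aligned}\epsilon^n[q^{pn}]\phi&=\sum_{k\ge0}\frac{(-pn)^k}{k!}\,[z^0]\Big(\phi w\eta^k\,(\omega^{k+1}q^{-n})^*\Big)\\&=\sum_{k\ge0}\frac{(-p)^k}{k!}\,n^k\,[q^n]\Big(\omega^k\psi(\phi w\eta^k)\Big).\end{aligned}$$
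The factor $n^k$ is produced by $\partial^k$, where $\partial=q\,d/dq=\omega^{-1}\Theta$. Now apply the identity $\partial(\omega^k\beta)=\omega^{k-1}(\Theta+k\xi)\beta$ repeatedly. •

## 6. Step 3: The primes with $\rho_p>0$

Here $\kappa\ge1$. Put $v(0)=0$ and $v(m)=\kappa S(m)+\lfloor\log_pm\rfloor$ for $m\ge1$. Let
$$\mathcal A=\Big\{\sum_{m\ge0}\beta_mz^m:\ \operatorname{ord}\beta_m\ge v(m)\Big\}.$$

**Lemma 6.1.** *$\mathcal A$ is a ring, stable under $\Theta$, and it contains $w$, $\eta$ and $\xi$.*

Proof: We have $v(m+m')\le v(m)+v(m')$. Indeed, $S$ is subadditive, and $m+m'$ has at most one more digit than the larger summand. If it has one more, there is a carry, and this lowers $\kappa S$ by at least $\kappa(p-1)\ge1$.

So $\mathcal A$ is a ring. It is stable under $\Theta$ and closed under coefficientwise limits, and its elements with constant term 1 are units. It contains $p^\kappa z$. Since $v(pm)=v(m)+1$ for $m\geq1$, it contains $p\phi^*$ whenever it contains $\phi$.

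Rewrite (4.4) as
$$M_j=t_{0j}+\sum_{i\ge1}\frac{t_{ij}}p\,(p\mu_i^*),\qquad R_j=\frac{t_{1j}}p+\sum_{i\ge2}\frac{t_{ij}}{p^2}\,(py_i^*).$$
By (4.3) the polynomial coefficients in these sums lie in $\mathcal A$. Suppose that all $\mu_i,y_i$ satisfy the inequalities defining $\mathcal A$ in degrees less than $k$. This holds for $k=1$. Then $M_j,R_j,W_j$ satisfy them in degrees less than $pk$, and so do $\mu_j=M_j/M_0$ and $y_j=W_j/W_1$. Hence all these series lie in $\mathcal A$. Now use (4.6) and (4.7). •

**Proposition 6.2.** *Let $h\in\mathbf Z$, and write $h+r=ph'$ with $0\le r<p$. Then*
$$U(z^h\mathcal A)\subset p^{\kappa r}z^{h'}(\mathbf Z_p+p\mathcal A).$$

Proof: We have $\psi(z^h\sum\beta_mz^m)=z^{h'}\sum\pm\beta_{pm+r}z^m$. Also $v(r)=\kappa r$, and $v(pm+r)=\kappa r+v(m)+1$ for $m\ge1$. So the inclusion holds with $\psi$ in place of $U$. By Lemma 6.1, this takes care of the first term of (5.2).

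The other terms lie in $p^{\kappa r+1}z^{h'}\mathcal A$, because $p^k/k!\in p\mathbf Z_p$ for $k\ge1$ and each $\Theta+j\xi$ preserves $z^{h'}\mathcal A$. •

**Proof of Theorem 3.1.** Let $\mathcal M=z\mathcal A\subset q\mathbf Z_p[[q]]$ and $V=p^{-\rho_p}U$. The case $h=1$, $r=p-1$ of Proposition 6.2 says that
$$V\mathcal M\subset\mathbf Z_pz+p\mathcal M.\tag{6.1}$$
Comparing coefficients of $q$, we see that $Vz\equiv uz\pmod{p\mathcal M}$, where $u=\epsilon c(p)/p^{\rho_p}\in\mathbf Z_p$. Hence
$$\phi_a:=V^az\equiv u^az\pmod{p\mathcal M}.$$
By (5.1), and since $\epsilon\equiv1\pmod p$, this proves (i) and (ii).

For (iii), $u$ is a unit, so $z$ may be replaced in (6.1) by any $\phi_a$. We construct $\lambda_a\in\mathbf Z_p$ with
$$V\phi_a\equiv\lambda_a\phi_a\pmod{p^{a+1}\mathcal M},$$
starting from $\lambda_0=u$. Apply $V$ to this congruence and use (6.1). We get
$$V\phi_{a+1}-\lambda_a\phi_{a+1}\equiv p^{a+1}t\,\phi_{a+1}\pmod{p^{a+2}\mathcal M}$$
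for some $t\in\mathbf Z_p$. Set $\lambda_{a+1}=\lambda_a+p^{a+1}t$.

With $\lambda=p^{\rho_p}\lim\lambda_a$ we obtain
$$U^{a+1}z-\lambda U^az\in p^{(a+1)(\rho_p+1)}\mathcal M .$$
By (5.1), this gives (iii) for the indices of valuation $a\ge1$. For $a=0$ it gives (iii) with $\epsilon^nc(pn)$ in place of $c(pn)$, and these agree modulo $p^{\rho_p+1}$ by (i).

For (iv), every $1/\alpha_i$ lies in $p\mathbf Z_p$, and $\operatorname{ord}A(1)=\kappa$. Hence
$$g_r(X)/A(1)^r\equiv(1+X)_r^{-\rho}\pmod{p\mathbf Z_p[[X]]}.$$
Recall that $A(r)=g_r(0)$, $A(r)D(r)=g_r'(0)$ and $(p-1)\mid\rho$. In the variable $Z=A(1)z$, the series $F,G,f$ are therefore integral in degrees less than $p$, and modulo $(p,Z^p)$ we have
$$F\equiv\sum_{r<p}Z^r,\qquad G\equiv-\rho\sum_{r<p}D_1(r)Z^r,\qquad f\equiv-\rho\sum_{0<r<p}\frac{Z^r}r .$$
Lagrange inversion gives
$$n\,c(n)=[z^{n-1}]e^{-nf}.\tag{6.2}$$
For $n=p$ this yields $c(p)/A(1)^{p-1}\equiv-[Z^{p-1}]f\equiv-\rho\pmod p$. Finally $A(1)^{p-1}\equiv p^\rho\pmod{p^{\rho+1}}$. •

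## 7. Step 4: The other small primes

**Proof of Theorem 3.3.** Put $\tau=\sigma/(p-1)$ and $K=\lceil\sigma\rceil^2$. Let $a=\operatorname{ord}n$ and $b=a-K-1$. If $b\le0$ the bound follows from integrality, so assume $b\ge1$.

Let $\mathcal R$ be the set of series $\sum\beta_mz^m$ with
$$\operatorname{ord}\beta_m\ge\tau S(m\bmod p^b).$$
It is a ring containing $\mathbf Z_p[[z^{p^b}]]$, and its elements with constant term 1 are units. Write $\phi^\circ(z)=\phi(\epsilon z^{p^b})$.

Let $r=\sum_{k<b}r_kp^k$ with $0\le r_k<p$. Applying Lemma 4.1 $b$ times gives
$$A(p^bm+r)=\epsilon^m\chi_{r,b}(m)A(m),\qquad p^bD(p^bm+r)-D(m)=\frac{\chi_{r,b}'(m)}{\chi_{r,b}(m)},$$
where
$$\chi_{r,b}(x)=\pm\prod_{k<b}\chi_{r_k}\big(\lfloor r/p^{k+1}\rfloor+p^{b-k-1}x\big)=\sum_i\beta_{ri}x^i .$$
The values of $\chi_0$ are units. So by hypothesis the $k$-th factor has valuation at least $\tau r_k$ at each integer $x\ge0$. Hence $F\in\mathcal R$.

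As a power series, the $k$-th factor is congruent to its constant term modulo $p^{b-k-1}$. Since $\tau r_k\le\sigma$, all its coefficients have valuation at least $\tau r_k$ when $b-k-1\ge\sigma$. At most $\lceil\sigma\rceil$ factors remain, and they are integral. Therefore
$$\operatorname{ord}\beta_{ri}\ge\tau S(r)-K .$$

The computation in Proposition 4.2, with $j=0$, now gives
$$p^bf-f^\circ=\frac{F^\circ}F\sum_{r,i}\beta_{ri}z^r\nu_i^\circ\ \in\ p^{-K}\mathcal R .$$
Multiplying by $n/p^b$, we get $nf-(n/p^b)f^\circ\in p\mathcal R$. This series has no constant term, so its exponential is a unit of $\mathcal R$. So is $e^{f^\circ}$, by Proposition 4.2. Thus $e^{-nf}\in\mathcal R$.

The last $b$ digits of $n-1$ all equal $p-1$. So (6.2) gives $a+\operatorname{ord}c(n)\ge\sigma b$, which is the stated bound.

It remains to check the two values of $\sigma$. For the degree $N$ hypersurfaces,
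$$\frac{A(pm+r)}{A(pm)}=\prod_{t=pm}^{pm+r-1}\frac{(Nt+1)\cdots(Nt+N)}{(t+1)^N}.$$
Each numerator is divisible by $N!$ and each denominator is a unit. So we may take $\sigma=(p-1)\operatorname{ord}N!=N-S(N)$.

If $\rho_p=0$, then $A(pm+r)/A(pm)$ is a unit times $\prod_i(\alpha_i+pm)_r$. If $p\mid A(1)$, some $\alpha_i$ is divisible by $p$, so the valuation is at least 1 for $r\ge1$. For $r=p-1$ the valuation is at least the number of $\alpha_i\not\equiv1\pmod p$. By the symmetry $\alpha\mapsto1-\alpha$, this number is at least $\rho/2$, hence at least 2 when $\rho\ge3$. For $\sigma=p/(p-1)$, we have $\tau r<1$ when $r\le p-2$, and $\tau(p-1)\le2$. So this $\sigma$ is admissible. •

## 8. Part B. Recurrences at an Arbitrary Prime

At a general prime one cannot expect divisibility, as the example of $j$ at 13 shows. Relations like Theorem 3.1(iii) nevertheless persist if more terms are allowed, and they hold to any precision.

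**Theorem 8.1.** *Let $z(q)$ be any mirror map of Section 3 and let $p$ be any prime. If $p=2$, assume $\rho\ge3$.*

*(i) There is a $p$-adic entire function $\Delta(T)\in1+T\mathbf Z_p[[T]]$ such that $\Delta(T)\sum_{a\ge0}c(p^an)T^a$ is entire for every $n\ge1$.*

*(ii) For each integer $s\ge1$ there are $d\geq1$ and $\pi_0,\dots,\pi_{d-1}\in\mathbf Z_p$ such that, for all $n\ge1$,*
$$c(p^dn)+\pi_{d-1}c(p^{d-1}n)+\cdots+\pi_0c(n)\equiv0\pmod{n^s}.$$

For modular functions, this is the asymptotic $U_p$-expansion of [11], and the proof there uses overconvergent functions on a modular curve. We use functions of $z$ together with the $\mu_j$ and $y_j$, treated as extra variables. These record the first two steps of the slope filtration of the periods. Adjoining such variables to obtain a completely continuous operator is in the spirit of Wan's work on Dwork's conjecture [19].

## 9. Step 1: A degree estimate

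Put
$$H_1=t_{00},\qquad H_2=(t_{11}t_{00}-t_{10}t_{01})/p,\qquad H=H_1H_2 .$$
The polynomials $H_1,H_2$ play the role of the two Hasse–Witt determinants of [15]. Since $t_{00}(0)=1$, $t_{01}(0)=0$ and $t_{11}(0)=p$, we have $H\in1+z\mathbf Z_p[z]$. Also $\deg H<3p$.

Give $\mu_j$ and $y_j$ the weight $j$, for $j\ge1$. If $Y$ is a product of these symbols, let $|Y|$ be its total weight. A *monomial* is an expression $z^iH^{-k}Y$ with $i,k\ge0$. Its *degree* is $i+k+6p|Y|$.

Each monomial represents an element of $\mathbf Z_p[[z]]$. We do not need these elements to be linearly independent. Let $\mathcal F_t$ be the $\mathbf Z_p$-span of the finitely many monomials of degree at most $t$.

**Proposition 9.1.** *Under the hypotheses of Theorem 8.1, there is a constant $K\ge1$ such that for every $t\ge0$ and $\phi\in\mathcal F_t$,*
$$U\phi=\sum_{l\ge0}p^l\phi_l,\qquad\phi_l\in\mathcal F_{t/2+K(l+1)}.$$

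Proof: Let $\mathcal E(s)$ be the set of sums $\sum_{l\ge0}p^l\beta_l$ in which $\beta_l$ is a $\mathbf Z_p$-combination of series $z^iH^{-k}Y^*$ with
$$i+k\le s+10pl,\qquad|Y|\le10l .$$
We call $l$ the *level* of such a term. Clearly $\mathcal E(s)\mathcal E(s')\subset\mathcal E(s+s')$.

By (4.3) and (4.4), $M_j,R_j\in\mathcal E(p)$ and $W_j\in\mathcal E(2p)$. The level 0 parts of $M_0$ and $W_1$ are $H_1$ and $H_2$. All their other terms have polynomial coefficients of degree less than $2p$. Since $1/H_1=H_2/H$ and $1/H_2=H_1/H$, the series $M_0/H_1-1$ and $W_1/H_2-1$ lie in $\mathcal E(0)$ and have only positive levels. The geometric series then gives $1/M_0,\,1/W_1\in\mathcal E(2p)$.

By (4.5) and (4.6), all of $\mu_j,y_j,w,\eta$ lie in $\mathcal E(6p)$. A product $Y$ has at most $|Y|$ factors, so $\mathcal F_t\subset\mathcal E(t)$. Hence
$$\phi w\eta^m\in\mathcal E\big(t+6p(m+1)\big).\tag{9.1}$$

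Next we apply $\psi$. Write $H^p=H^*+pJ$, where $J\in\mathbf Z_p[z]$ has degree less than $3p^2$. With $k'=\lceil k/p\rceil$, the binomial series gives
$$\psi(z^iH^{-k}Y^*)=Y\sum_{l'\ge0}\binom{-k'}{l'}p^{l'}\,\psi\big(z^iH^{pk'-k}J^{l'}\big)\,H^{-k'-l'}.$$
The term with index $l'$ is $p^{l'}$ times a combination of monomials of degree at most
$$(i+k)/p+(3p+1)(l'+1)+6p|Y| .$$
Moreover, by (4.7), each operator $\Theta+j\xi$ maps $\mathcal F_t$ into $\mathcal F_{t+12p}$.

Together with (9.1), these facts show that the $m$-th term of (5.2) has the form
$$\frac{p^m}{m!}\sum_{l\ge0}p^l\phi_{m,l},\qquad\phi_{m,l}\in\mathcal F_{t/2+K'(m+l+1)},\tag{9.2}$$
where $K'\geq1$ depends only on $p$. Here $l$ is the sum of the level in (9.1) and the index $l'$. The total exponent of $p$ is $l''=l+\operatorname{ord}(p^m/m!)$. If $l''\ge m/2$ for every term that occurs, then $m+l+1\le3(l''+1)$, and the proposition holds with $K=3K'$.

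For odd $p$ this is so, because $\operatorname{ord}(p^m/m!)\ge m/2$.

For $p=2$, the level 0 part of $R_0$ is $t_{10}/2=g_1'(0)z$. We claim that $g_1'(0)$ is even. This is clear if $\kappa\ge1$. If $\kappa=0$, half of the $\alpha_i$ are divisible by 2. Since $\rho\geq3$, at least two of them are, and the claim follows. So $R_0$, and hence $\eta$, can be written using positive levels only. Then only $l\ge m$ occurs in (9.2). •

## 10. Step 2: Fredholm theory

We use the following theorem of Serre [20, §§5–6]. Let $\tilde U$ be a completely continuous operator on a $p$-adic Banach space with an orthonormal basis. Then $\Delta(T)=\det(1-T\tilde U)$ is entire, and so is the operator-valued series $\Delta(T)\sum_aT^a\tilde U^a$.

**Proof of Theorem 8.1.** For a monomial $\mathbf m$, let $l(\mathbf m)$ be the least integer $l\ge0$ with $\deg\mathbf m\le4K(l+1)$. Note that $l(\mathbf m)\le\deg\mathbf m/(4K)$. By Proposition 9.1,
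$$U\big(p^{l(\mathbf m)}\mathbf m\big)=\sum_lp^l\phi_l,\qquad\phi_l\in\mathcal F_{3K(l+1)}.$$
Choose such an expansion for each $\mathbf m$ and collect terms. This gives
$$U\big(p^{l(\mathbf m)}\mathbf m\big)=\sum_{\mathbf n}u_{\mathbf{nm}}\,p^{l(\mathbf n)}\mathbf n,\qquad\operatorname{ord}u_{\mathbf{nm}}\ge\max\Big(0,\ \frac{\deg\mathbf n}{12K}-1\Big).$$

Let $\mathcal B$ be the Banach space over $\mathbf Q_p$ with an orthonormal basis $e_{\mathbf m}$ indexed by the monomials. The bound above tends to infinity with $\deg\mathbf n$, uniformly in $\mathbf m$. So the matrix $(u_{\mathbf{nm}})$ defines a completely continuous operator $\tilde U$ on $\mathcal B$, and its Fredholm determinant $\Delta$ lies in $1+T\mathbf Z_p[[T]]$.

The map $e_{\mathbf m}\mapsto p^{l(\mathbf m)}\mathbf m$ sends the unit ball of $\mathcal B$ into $\mathbf Z_p[[q]]$. It takes $e_z$ to $z$ and intertwines $\tilde U$ with $U$. Serre's theorem and (5.1) now give (i).

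For (ii), use Weierstrass preparation to write $\Delta=Q\Delta_1$. Here $Q$ is a polynomial with $Q(0)=1$, and $\Delta_1$ is invertible on the disc $|T|\le p^s$. Since $\Delta$ has no zero with $|T|<1$, we have $Q\in\mathbf Z_p[T]$. Thus $P(T)=T^{\deg Q}Q(1/T)$ is monic and integral.

The series $Q(T)\sum_aT^a\tilde U^ae_z$ converges on $|T|\le p^s$. Its coefficient of $T^{a+\deg Q}$ is $\tilde U^aP(\tilde U)e_z$. Hence there is an integer $k\ge1$ with
$$U^aP(U)z\in p^{s(a-k)}\mathbf Z_p[[q]]\qquad\text{for all }a\ge0 .$$
Replace $P$ by $T^kP$. Then $P(0)=0$ and $U^aP(U)z\in p^{sa}\mathbf Z_p[[q]]$ for all $a\ge0$. By (5.1), the coefficients of $P$ give the relation in (ii). •

## 11. Other cases and applications

For the degree 10 hypersurface in $\mathbf P^4[1,1,1,2,5]$, the parameters are $\frac1{10},\frac3{10},\frac7{10},\frac9{10}$. Theorem 3.1 gives $2^{4a}\mid c(2^an)$ and $5^{4a}\mid c(5^an)$. By part (iv), the exponent at 5 is exact and part (iii) applies there. The same holds at $p=3$, again with exponent 4, for the intersection of two cubics in $\mathbf P^5$. For $z=1/j$ the parameters are $\frac16,\frac12,\frac56$, so $\rho_2=3$ and $\rho_3=2$. These are the rates in Lehner's congruences.

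Proposition 6.2 also applies to the other powers of the mirror map. Let $\rho_p>0$. Iterating the proposition shows that for $h\ge1$,
$$\operatorname{ord}\,[q^{p^an}]z(q)^h\ \ge\ \kappa\,S(-h\bmod p^a).$$
For bounds depending on digits in the modular case, compare [21]. The cases $h=-1$ and $h=0$ of the proposition give $U^a(1/z)\in\mathbf Z_p+p^{\kappa+a}\mathcal A$ for $a\ge1$. So for the quintic and $a,n\geq1$, the coefficient of $q^{5^an}$ in $1/z(q)$ is divisible by $5^{a+1}$, just as for $j$.

Finally, under the hypothesis of Theorem 3.1(iii), the limits
$$e(n)=\lim_{a\to\infty}\lambda^{-a}c(p^an)$$
exist in $\mathbf Z_p$. They satisfy $e(pn)=\lambda e(n)$ and $e(n)\equiv c(n)\pmod p$. Thus the mirror map of the degree $p$ hypersurfaces is congruent modulo $p$ to an eigenfunction of Atkin's operator whose eigenvalue has valuation $p-1$. We do not know a geometric interpretation of this eigenvalue.
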